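\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Inv}{\mathcal I}
\newcommand{\lth}{\ell_{\mathrm{th}}}
\newcommand{\lmu}{\ell_{\mathrm{mu}}}

\begin{document}
\pagestyle{plain}
\title{Classification of Levi-spherical Schubert varieties over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over any field. We determine when a minimal parabolic subgroup of a standard Levi subgroup has a dense orbit in a Schubert variety of a partial flag variety of $G$. The answer consists of three length identities in the relative Weyl group, two of which are obstructions that occur only for non-split groups. This extends the theorem of Gao, Hodges and Yong from $GL_n(\mathbb C)/B$, and it classifies the real spherical Schubert varieties. For Levi-stable Schubert varieties over any infinite field, perfect or not, the same identities decide whether finitely many orbits contain all rational points.
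\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Y.~Gao, R.~Hodges and A.~Yong \cite{GHY1} proved a conjecture of \cite{HY}: a Schubert variety $X_w\subseteq GL_n(\mathbb C)/B$ that is stable under a Levi subgroup $L_I$ is spherical exactly when $w_0(I)w$ is a standard Coxeter element. This paper solves the same problem for every connected reductive group over every field, in every partial flag variety, and without the stability hypothesis. For a non-split group, the answer can differ both from the answer over the algebraic closure and from the answer for a split group with the same Weyl group.

\subsection{Main idea}
Let $G$ be a connected reductive group over a field $k$, with maximal split torus $S$. Let $\Phi$ be the relative root system, $\Delta$ a base, and $W$ the relative Weyl group. For $I\subseteq\Delta$, the parabolic subgroup $W_I$ has longest element $w_0(I)$ and root system $\Phi_I$. The set of minimal representatives of $W/W_I$ is $W^I$. Write $\mathcal D(w)\subseteq\Delta$ for the left descent set of $w$.

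Each irreducible component of $\Phi$ comes from a factor $R_{k'/k}G'$ of the adjoint group, where $k'/k$ is finite separable and $G'$ is absolutely simple. Call the component \emph{split} if $G'$ is split. A root $\alpha$ is \emph{multipliable} if $2\alpha\in\Phi$. We call $\alpha$ \emph{thick} if it lies in a non-split component, is not multipliable, and is not a longest root of that component. So the thick roots are the short roots of the non-split components of types $B,C,F,G$, and the roots $\pm e_a\pm e_b$ in type $BC$.

Let $\ell(w)$, $\lth(w)$ and $\lmu(w)$ count, respectively, all letters, the thick letters and the multipliable letters in a reduced word for $w$. Erasing the letters that are not thick defines a homomorphism
\[W\to W,\qquad w\mapsto\overline w.\]
These notions are well defined because simple roots joined by an odd bond are $W$-conjugate. The \emph{reflection length} $\ell_R(w)$ is the least number of reflections with product $w$. Finally, $m_I(w)$ is the unique Bruhat-maximal element of $\{v\in W_I:v\le w\}$ \cite{BFL}. It is the Demazure product of those letters of a reduced word for $w$ that lie in $I$.

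\begin{definition}\label{def:spherical}
Let $w\in W$ and $I\subseteq\Delta$ be arbitrary. Put $m=m_I(w)$ and $c=m^{-1}w$. Then $w$ is \emph{$I$-spherical} if
\begin{itemize}
\item[(S.1)] $\ell(w)-\ell(m)=\ell_R(c)$;
\item[(S.2)] $\lth(w)-\lth(m)=\ell_R(\overline c)$; and
\item[(S.3)] $\lmu(w)-\lmu(m)=0$.
\end{itemize}
\end{definition}

Conditions (S.2) and (S.3) are vacuous when $G$ is split. Our first result shows that the definition extends the one in \cite{GHY1}.

\begin{theorem}\label{thm:coxeter}
Suppose $I\subseteq\mathcal D(w)$. Then $w$ is $I$-spherical if and only if $w_0(I)w$ is a product of distinct simple reflections, none of them multipliable.
\end{theorem}

\subsection{Schubert geometry and the main results}
Let $M=Z_G(S)$, and let $P=M\ltimes U$ be the minimal parabolic $k$-subgroup given by $\Delta$. Let $P_I\supseteq P$ be the standard parabolic subgroup of type $I$, with Levi subgroup $L_I\supseteq M$. Then
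\[Q_I:=P\cap L_I\]
is a minimal parabolic $k$-subgroup of $L_I$. For $J\subseteq\Delta$ and $w\in W^J$, the \emph{Schubert variety} $X_w^J$ is the Zariski closure of $PwP_J/P_J$ in $G/P_J$. We write $X_w$ when $J=\emptyset$. Orbits of algebraic groups are always taken over an algebraic closure $\bar k$.

\begin{definition}
$X_w^J$ is \emph{$L_I$-spherical} if it contains a dense $Q_I$-orbit.
\end{definition}

The group $Q_I$ acts whether or not $L_I$ does. When $L_I$ acts, this is $k$-sphericality in the sense of F.~Knop and B.~Kr\"otz \cite{KK}. It is the usual notion for $k=\mathbb C$, and real sphericality for $k=\mathbb R$.

\begin{theorem}\label{thm:main}
Let $G$ be a connected reductive group over any field. Let $I,J\subseteq\Delta$ and $w\in W^J$. Then $X_w^J$ is $L_I$-spherical if and only if $w$ is $I$-spherical.
\end{theorem}

\begin{example}
Let $k=\mathbb R$.

(a) For $GL_4(\mathbb H)$, the root system is $A_3$. The Schubert variety of $s_3s_2s_1$ in $\mathbb{HP}^3$ is the whole space, and it is $L_\emptyset$-spherical. Its complexification $\mathrm{Gr}(2,8)$ is not spherical for $GL_2(\mathbb C)^4$, by dimension.

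(b) In type $C_2$, with $\alpha_1$ short, let $w=s_1s_2s_1$ and $I=J=\{\alpha_2\}$. Here $c=-1$, and (S.1) holds. So $X_w^J$ is $L_I$-spherical for $Sp_4(\mathbb R)$. It is not for $SU(2,2)$, which has the same root system, since there $\overline c=1$ and (S.2) fails.

(c) For $SU(2,1)$, the Coxeter element $s_1$ violates (S.3) with $I=\emptyset$. Indeed $M(\mathbb R)=\mathbb C^\times$ has no open orbit on the $3$-sphere.
\end{example}

Over an infinite perfect field, the rational points of a $k$-spherical variety lie in finitely many orbits of a minimal parabolic subgroup. This is a theorem of F.~Knop and V.~Zhgoon \cite[Theorem~1.2]{KZ}, who leave the imperfect case open. We settle that case for Schubert varieties.

\begin{theorem}\label{thm:finite}
Let $k$ be any infinite field, and suppose $X_w^J$ is $L_I$-stable. Then $w$ is $I$-spherical if and only if $X_w^J(k)$ lies in finitely many $Q_I$-orbits.
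\end{theorem}

Stability is needed here. In $GL_4$ with $I=\{\alpha_3\}$, the element $s_2s_1s_3s_2$ is $I$-spherical, while the smaller element $s_2s_1s_2$ is not.

The earlier classifications concern Levi-stable Schubert varieties over algebraically closed fields. The theorem of \cite{GHY1} was extended to $G/B$ in all types by Gao--Hodges--Yong \cite{GHY2} and, independently, by M.~Can and P.~Saha \cite{CS}. Gao and Hodges \cite{GH} computed the complexity in $G/B$ and for a class of Schubert varieties in partial flag varieties. Grassmannians were treated by Hodges and V.~Lakshmibai \cite{HL}. Recently J.~Min \cite{Min} treated all partial flag varieties of $GL_n(\mathbb C)$, by pattern avoidance. Our proofs do not use these results.

Theorem~\ref{thm:main} also decides when $L_I$ itself has a dense orbit in an $L_I$-stable $X_w$ (Corollary~\ref{cor:levi}). It further extends the classification of spherical double flag varieties of P.~Littelmann \cite{Lit} and J.~Stembridge \cite{Stem} to non-split groups (Corollary~\ref{cor:double}).

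\subsection{Organization}
Section~\ref{sec:2} restates Definition~\ref{def:spherical} in terms of a list of roots and proves Theorem~\ref{thm:coxeter}. Section~\ref{sec:3} identifies the generic $Q_I$-orbits with $M$-orbits in the product of the corresponding root groups. This reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:goal}, whose two directions are proved in Sections~\ref{sec:4} and~\ref{sec:5}. The two applications are in Section~\ref{sec:6}. Section~\ref{sec:7} proves Theorem~\ref{thm:finite} by putting rational points into normal form.

\section{Folding roots and the proof of Theorem~\ref{thm:coxeter}}\label{sec:2}

A \emph{list} is a finite sequence $\Gamma=(\beta_1,\ldots,\beta_f)$ of roots with $\beta_j/2\notin\Phi$. If $\beta$ is thick, then $\overline{s_\beta}$ is a reflection, and we write $\overline\beta$ for its positive root. Otherwise $\overline{s_\beta}=1$.

\begin{definition}
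A list is \emph{admissible} if
\begin{itemize}
\item[(A.1)] its entries are linearly independent;
\item[(A.2)] the roots $\overline{\beta_j}$, for the thick entries $\beta_j$, are linearly independent; and
\item[(A.3)] no entry is multipliable.
\end{itemize}
\end{definition}

Admissibility is $W$-invariant and passes to sublists.

Fix $I$ and a reduced word $w=s_{\alpha_1}\cdots s_{\alpha_\ell}$. Let $x_0=w_0(I)$, and let $x_j$ be the shorter of $x_{j-1}$ and $x_{j-1}s_{\alpha_j}$. If $x_j=x_{j-1}$, call $j$ a \emph{fold}, with \emph{folding root} $x_{j-1}\alpha_j>0$. Let $\Gamma(I,w)$ be the list of folding roots. It depends on the reduced word.

\begin{proposition}\label{prop:folding}
$w$ is $I$-spherical if and only if $\Gamma(I,w)$ is admissible.
\end{proposition}
\begin{proof}
Put $y_j=w_0(I)x_j\in W_I$. The index $j$ is not a fold exactly when $\alpha_j\in I$ and $y_{j-1}s_{\alpha_j}>y_{j-1}$. Hence $y_\ell=m$, and the non-folds spell a reduced word for $m$. So the left sides of (S.1), (S.2) and (S.3) count all folding roots, the thick ones and the multipliable ones.

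At a fold with root $\beta$ we have $x_{j-1}s_{\alpha_j}=s_\beta x_j$. Therefore
\[s_{\beta_1}\cdots s_{\beta_f}=x_0wx_\ell^{-1},\]
which is conjugate to $x_\ell^{-1}x_0w=c$. A product of $f$ reflections has reflection length $f$ if and only if their roots are linearly independent \cite[Lemma~3]{Carter}. Apply this to the displayed product and to its image under the bar map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coxeter}]
Choose a reduced word for $w$ that begins with one for $w_0(I)$. This initial segment has no folds and ends with $x_j=1$. So $\Gamma(I,w)$ consists of the simple roots in a reduced word for $w_0(I)w$. A list of simple roots is admissible exactly when its entries are distinct and not multipliable.
\end{proof}

A \emph{move} on a list replaces an entry $\beta_j$ by $-\beta_j$, or by $s_{\beta_i}\beta_j$ for some $i\ne j$. Moves are reversible, and they preserve each of (A.1), (A.2) and (A.3). For (A.2), note that $\overline{\beta_j}$ is either unchanged or replaced by $\pm s_{\overline{\beta_i}}\overline{\beta_j}$. Call a list \emph{obtuse} if $(\beta_i,\beta_j)\le0$ for all $i\neq j$.

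\begin{lemma}\label{lem:obtuse}
A linearly independent list can be made obtuse by moves.
\end{lemma}
\begin{proof}
Among the lists of positive roots reachable by moves, take one of least total height. Suppose two entries satisfy $(\beta,\beta')>0$ and $|\beta|\ge|\beta'|$. Let $h,h'$ be their heights. Then $s_\beta\beta'=\beta'-\beta$ and $s_{\beta'}\beta=\beta-a\beta'$, with $1\le a\le3$. If $h<2h'$ then $|h'-h|<h'$. Otherwise $|h-ah'|<h$. Either inequality contradicts minimality.
\end{proof}

\begin{lemma}\label{lem:difference}
Let $\Phi$ be irreducible and non-split. Let $\Gamma$ be an obtuse list satisfying \textup{(A.1)} and \textup{(A.3)}.
\begin{itemize}
\item[(i)] If $\beta_i-\beta_j$ is a root, then it is a longest root, and $\beta_i,\beta_j$ are thick.
\item[(ii)] $\Gamma$ is admissible if and only if no $\beta_i-\beta_j$ is a root.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $\gamma=\beta_i-\beta_j$ is a root. Then $|\gamma|^2\ge|\beta_i|^2+|\beta_j|^2$, which gives (i). Moreover $s_\gamma\beta_i=\beta_j$ and $\overline{s_\gamma}=1$. So $\overline{\beta_i}=\overline{\beta_j}$, and (A.2) fails.

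Conversely, suppose no difference is a root. Up to $W$ and signs, the pairs of non-proportional thick roots with $\overline\beta=\overline{\beta'}$ are:
\begin{itemize}
\item $e_1,e_2$ in types $B$ and $F_4$;
\item $e_1-e_2,\ e_1+e_2$ in types $C$ and $BC$;
\item any two non-proportional short roots in type $G_2$.
\end{itemize}
In each case, $(\beta,\beta')\le0$ implies $\beta-\beta'\in\Phi$. So the thick entries of $\Gamma$ give distinct transpositions in the symmetric group $\overline W$. If (A.2) fails, the graph with these transpositions as edges has a cycle of length at least $3$. Consecutive transpositions in the cycle do not commute, so the corresponding entries of $\Gamma$ are not orthogonal. But an independent obtuse list is a base of a finite root system, and a Dynkin diagram has no cycle.
\end{proof}

\section{Root groups and sphericality}\label{sec:3}

\subsection{Root groups}
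We use the structure theory of \cite{BT} and \cite[\S21]{Borel}. Elements of $W$ are represented in $N_G(S)(k)$. Let $MU^-$ be opposite to $P$. For $\beta\in\Phi$, the root group $U_\beta$ has Lie algebra $\mathfrak u_\beta=\g_\beta\oplus\g_{2\beta}$. It is normalized by $M$, and it is $k$-isomorphic to an affine space. The groups
\[U_x:=U\cap xU^-x^{-1},\qquad V_x:=U^-\cap xUx^{-1}\qquad(x\in W)\]
are directly spanned, in any order, by the root groups of the non-divisible roots that they contain. The cell $C_w:=PwP/P$ is isomorphic to $U_w$. If $w\in W^J$, it maps isomorphically onto $PwP_J/P_J$.

Let $\beta$ be non-divisible. Let $G_\beta$ be the Levi subgroup generated by $M$ and $U_{\pm\beta}$. Its big cell $U_{-\beta}s_\beta MU_{-\beta}$ is open and isomorphic to $U_{-\beta}\times s_\beta M\times U_{-\beta}$. Hence
\[U_\beta^*:=U_\beta\cap U_{-\beta}s_\beta MU_{-\beta}\]
is an $M$-stable affine open subset of $U_\beta$. The Bruhat decomposition of $G_\beta(k)$ gives
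\begin{equation}\label{eq:rational}
U_\beta^*(k)=U_\beta(k)\setminus\{1\}.
\end{equation}
Projection to the middle factor is J.~Tits's map $\mu:U_\beta^*\to s_\beta M$. It commutes with conjugation by $M$.

Let $o$ be the base point of $G_\beta/MU_\beta$. Both $U_{-\beta}o\cong U_{-\beta}$ and $U_\beta s_\beta o\cong U_\beta$ are open, and
\begin{equation}\label{eq:charts}
U_{-\beta}o\cap U_\beta s_\beta o=U^*_{-\beta}o=U^*_\beta s_\beta o.
\end{equation}

For a list $\Gamma$, let $M$ act by conjugation on
\[Z(\Gamma):=U^*_{\beta_1}\times\cdots\times U^*_{\beta_f}.\]

\begin{lemma}\label{lem:moves}
Lists related by moves give isomorphic $M$-varieties $Z(\Gamma)$.
\end{lemma}
\begin{proof}
For a change of sign, use \eqref{eq:charts}. For the other move, replace the coordinate $z_j$ by $\mu(z_i)z_j\mu(z_i)^{-1}$.
\end{proof}

\subsection{A slice}
The next construction adapts V.~Deodhar's open stratum \cite{Deo85} and its parametrization by Marsh and Rietsch \cite{MR}. For complex groups, the torus weights on that stratum are also used to study toric Richardson varieties; see, \emph{e.g.}, \cite{MT}.

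\begin{proposition}\label{prop:slice}
Let $w\in W^J$. The least codimension of a $Q_I$-orbit in $X_w^J$ equals the least codimension of an $M$-orbit in $Z(\Gamma(I,w))$.
\end{proposition}
\begin{proof}
We may replace $X_w^J$ by $C_w$. Translate by $x_0=w_0(I)$. This replaces $Q_I$ by $H=M\ltimes V$, where $V=V_{x_0}=U^-\cap L_I$.

Write $s_j=s_{\alpha_j}$ and $Y_j=x_0C_{s_1\cdots s_j}$. There is an $H$-equivariant projection $\rho_j:Y_j\to Y_{j-1}$, whose fiber over $gP$ is $gU_{\alpha_j}s_jP/P$. Define
\[\Omega_0=Y_0,\qquad \Omega_j=\rho_j^{-1}(\Omega_{j-1})\cap U^-x_jP/P.\]
Each $\Omega_j$ is $H$-stable, and it is open in $Y_j$. Indeed, $\rho_j^{-1}(\Omega_{j-1})$ lies in $U^-x_jP_{\alpha_j}/P$. The orbit $U^-x_jP/P$ is dense there, hence open, because $x_j\alpha_j>0$ and so the orbit contains $x_jU_{-\alpha_j}P/P$.

Let $\beta_1,\ldots,\beta_t$ be the folding roots of the first $j$ letters. Put $Z_j=Z(-\beta_1,\ldots,-\beta_t)$, and define the $M$-equivariant map
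\[\phi_j:Z_j\to G/P,\qquad \phi_j(z_1,\ldots,z_t)=z_1\cdots z_t\,x_jP.\]

\begin{claim}\label{claim:slice}
$\phi_j$ induces a bijection from $Z_j$ to the set of $V$-orbits in $\Omega_j$. The stabilizer of each $\phi_j(z)$ in $U^-$ is contained in $V$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{claim:slice}:}
This is clear for $j=0$. For the induction step write $x=x_{j-1}$, $\alpha=\alpha_j$ and $s=s_j$. Let $p=\phi_{j-1}(z)=gxP$, where $g\in U^-$ is the product of the coordinates of $z$. By induction, the stabilizer of $p$ in $V$ is $gV_xg^{-1}$. We must find its orbits on $F\cap\Omega_j$, where
\[F=\rho_j^{-1}(p)=gxU_\alpha sP/P.\]

\noindent\textit{Case 1 ($xs<x$):} Here $V_x=U_{x\alpha}V_{xs}$. So $F=gU_{x\alpha}xsP/P$ lies in $\Omega_j$ and is a single orbit of $gV_xg^{-1}$. It contains $\phi_j(z)$, whose stabilizer in $U^-$ is $gV_{xs}g^{-1}\subseteq V$.

\noindent\textit{Case 2 ($xs>x$):} Put $\beta=x\alpha>0$. Then
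\[V_x=U^-\cap xR_u(P_\alpha)x^{-1},\qquad U^-\cap xP_\alpha x^{-1}=U_{-\beta}V_x.\]
By the first equality, $gV_xg^{-1}$ fixes $F$ pointwise, and $U_{-\beta}$ normalizes $V_x$. By the second equality and \eqref{eq:charts},
\[F\cap\Omega_j=gU^*_{-\beta}xP/P\cong U^*_{-\beta}.\]
Each point of this set has stabilizer $gV_xg^{-1}\subseteq V$ in $U^-$. The claim follows.

\smallskip
Now let $z\in Z_\ell$. By the claim,
\[\dim H\phi_\ell(z)=\dim Mz+\dim V_{x_0}-\dim V_{x_\ell}.\]
Summing $\dim U_{\alpha_j}$ over the folds and over the non-folds gives
\[\dim C_w=\dim Z_\ell+\dim V_{x_0}-\dim V_{x_\ell}.\]
So $H\phi_\ell(z)$ and $Mz$ have the same codimension. The nonempty open set $\Omega_\ell$ contains an orbit of maximal dimension. Finally, $Z_\ell\cong Z(\Gamma(I,w))$ by Lemma~\ref{lem:moves}.
\end{proof}

By Propositions~\ref{prop:folding} and~\ref{prop:slice}, Theorem~\ref{thm:main} is a consequence of the following statement.

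\begin{theorem}\label{thm:goal}
A list $\Gamma$ is admissible if and only if $M$ has a dense orbit in $Z(\Gamma)$. In that case $M$ has finitely many orbits in $Z(\Gamma)$.
\end{theorem}

\subsection{Reduction to simple groups}\label{sec:reduction}
Passing to the adjoint group changes neither the root groups, nor the flag varieties, nor the orbits. The adjoint group is a product of groups $R_{k'/k}G'$, and $M$ and the root groups decompose accordingly \cite[\S6]{BT}. Over $\bar k$, the Weil restriction of an action is the product of its Galois conjugates. So we may assume that $G$ is absolutely simple and adjoint.

If $G$ is split, then $M=S$ acts on the torus $Z(\Gamma)$ through the characters $\beta_j$, and Theorem~\ref{thm:goal} is clear. \emph{In Sections~\ref{sec:4} and~\ref{sec:5}, $G$ is absolutely simple, adjoint and not split.}

\section{Proof of Theorem~\ref{thm:goal} ($\Rightarrow$)}\label{sec:4}

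We use a theorem of R.~Richardson, valid in every characteristic.

\begin{theorem}[{\cite[Theorem~E]{Rich}}]\label{thm:richardson}
Let $L\ltimes R$ be a Levi decomposition of a parabolic subgroup of a connected reductive group over $\bar k$. Then $L$ has finitely many orbits in $R/[R,R]$.
\end{theorem}

Let $\Gamma$ be admissible. By Lemmas~\ref{lem:obtuse}, \ref{lem:difference} and~\ref{lem:moves}, we may assume that $\Gamma$ is obtuse and that no $\beta_i-\beta_j$ is a root. Let $\Lambda=\sum_j\mathbb Z\beta_j$. The next claim goes back to E.~Dynkin.

\begin{claim}\label{claim:dynkin}
If $\gamma=\sum c_j\beta_j\in\Phi\cap\Lambda$, then the nonzero $c_j$ all have the same sign.
\end{claim}
\begin{proof}
Take a counterexample with $\sum|c_j|$ minimal. Separate the signs to write $\gamma=\gamma^+-\gamma^-$. Since $(\gamma^+,\gamma^-)\le0$, we have $(\gamma,\gamma^+)>0$. So $(\gamma,\beta_i)>0$ for some $i$ with $c_i>0$, and $\gamma-\beta_i$ is a root. Minimality forces $\gamma^+=\beta_i$. In the same way $\gamma^-=\beta_j$ for some $j$. Thus $\beta_i-\beta_j$ is a root, a contradiction.
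\end{proof}

Work over $\bar k$, with a maximal torus containing $S$. The absolute roots whose restriction to $S$ lies in $\Lambda$ form a closed symmetric set. They are therefore the roots of a connected reductive subgroup $G_\Lambda\supseteq M$. By (A.1) there are a cocharacter $\lambda$ of $S$ and an integer $n>0$ such that $\langle\beta_j,\lambda\rangle=n$ for all $j$.

By Claim~\ref{claim:dynkin}, the parabolic subgroup of $G_\Lambda$ defined by $\lambda$ has Levi subgroup $M$. Moreover, its absolute roots of $\lambda$-weight $n$ are exactly those that restrict to some $\beta_j$. Let $R$ be its unipotent radical. Let $R'\supseteq[R,R]$ be generated by the absolute root groups in $R$ of weight at least $2n$. By (A.3), multiplication gives an $M$-equivariant bijection
\[U_{\beta_1}\times\cdots\times U_{\beta_f}\to R/R'.\]
By Theorem~\ref{thm:richardson}, $M$ has finitely many orbits in $Z(\Gamma)$. One of them is dense.\qed

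\section{Proof of Theorem~\ref{thm:goal} ($\Leftarrow$)}\label{sec:5}

Assume that $M$ has a dense orbit in $Z=Z(\Gamma)$.

\subsection{Characteristic zero}
Suppose $\operatorname{char}k=0$. For $z\in U_\beta$, let $N_\beta(z)$ be the determinant, in fixed $k$-bases, of the map
\[\mathfrak u_{-\beta}\to\operatorname{Lie}(G_\beta)/\operatorname{Lie}(MU_{-\beta})\]
induced by $\operatorname{Ad}z$. It is nonzero on $U_\beta^*$ and vanishes at $1$, so it is not constant. It is a semi-invariant for a $k$-character $\chi_\beta$ of $M$, and $\chi_\beta|_S$ is a positive multiple of $\beta$.

\begin{lemma}\label{lem:transitive}
$\Gamma$ satisfies \textup{(A.1)} and \textup{(A.3)}, and $M$ is transitive on $Z$.
\end{lemma}
\begin{proof}
Since $M/S$ is anisotropic, a $k$-character of $M$ is determined by its restriction to $S$. So a linear dependence among the $\beta_j$ gives a nontrivial integer relation $\sum a_j\chi_{\beta_j}=0$. Then $\prod_jN_{\beta_j}(z_j)^{a_j}$ is a nonconstant invariant on $Z$, which is impossible. This proves (A.1).

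For transitivity we use G.~Kempf's theorem \cite[Corollary~4.3]{Kempf}, as is done in \cite[\S3]{KK}. The dense orbit contains some $z\in Z(k)$. If $Mz$ is not closed in the affine variety $Z$, that theorem gives a $k$-cocharacter $\lambda$ of $M$ such that $\lim_{t\to0}\lambda(t)z$ exists in $Z\setminus Mz$. The image of $\lambda$ lies in $S$. Each $N_{\beta_j}$ is a unit on $Z$, so the existence of the limit forces $\langle\beta_j,\lambda\rangle=0$ for all $j$. Then $\lambda$ fixes $z$, a contradiction. Hence $Mz=Z$.

If $\beta$ is multipliable, then by \eqref{eq:rational} the set $U_\beta^*$ meets both the $M$-stable subgroup $U_{2\beta}$ and its complement. So $M$ is not transitive on $U^*_\beta$. This proves (A.3).
\end{proof}

In the rest of this subsection, $\g_\beta$ is a vector space over $k$. By the graded Jacobson--Morozov theorem, any nonzero $x\in\g_\beta$ lies in an $\mathfrak{sl}_2$-triple $(x,h,y)$ with $y\in\g_{-\beta}$ and $h\in\operatorname{Lie}M$. The associated $k$-cocharacter lies in $S$ and in the derived group of $G_\beta$, so it is $\beta^\vee$. Hence, for every root $\delta$:
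\begin{equation}\label{eq:sl2}
\begin{aligned}
&(\ad x)^2\text{ is injective on }\g_\delta&&\text{if }\langle\delta,\beta^\vee\rangle\le-2;\\
&\ad x:\g_{\delta-\beta}\to\g_\delta\text{ is onto}&&\text{if }\langle\delta,\beta^\vee\rangle>0.
\end{aligned}
\end{equation}

The next lemma can be read from the tables of \cite{Tits}. We give a direct proof.

\begin{lemma}\label{lem:multiplicity}
If $\beta$ is thick and $\gamma$ is a longest root, then $\dim\g_\beta>\dim\g_\gamma$.
\end{lemma}
\begin{proof}
Roots of equal length are conjugate, so we may assume $\langle\gamma,\beta^\vee\rangle\le-2$. Then $\gamma+\beta$ is thick, and \eqref{eq:sl2} gives $\dim\g_\beta\ge\dim\g_\gamma$. Suppose that both dimensions equal $n$.

\noindent\textit{Case 1 ($\Phi$ has type $BC$):} Take nonzero $v\in\g_{e_2-e_1}$ and $x\in\g_{e_1}$. By \eqref{eq:sl2}, $[x,[x,v]]$ is a nonzero element of $\g_{e_1+e_2}$. Since $2e_2-e_1\notin\Phi$,
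\[[v,[x,[x,v]]]=[[v,x],[x,v]]+[x,[v,[x,v]]]=0.\]
But $\ad v:\g_{e_1+e_2}\to\g_{2e_2}$ is a surjection between spaces of dimension $n$. This is a contradiction.

\noindent\textit{Case 2 ($\Phi$ is reduced):} All root spaces have dimension $n$. For $x\in\g_\beta$, let
\[a(x):\g_\gamma\to\g_{\gamma+\beta},\qquad b(x):\g_{\gamma+\beta}\to\g_{\gamma+2\beta}\]
be given by $\ad x$. By \eqref{eq:sl2}, both are bijective when $x\ne0$. Also $b(x)a(x')=b(x')a(x)$, because $2\beta\notin\Phi$. Fix a nonzero $\xi\in\g_\beta$, and put $e(x)=a(\xi)^{-1}a(x)$. Then
\[b(x)a(x')=b(x)a(\xi)e(x')=b(\xi)a(\xi)e(x)e(x').\]
So $F=e(\g_\beta)$ is an $n$-dimensional space of commuting operators on $\g_\gamma$, and its nonzero elements are invertible.

Fix a nonzero $v\in\g_\gamma$. Then $Fv=\g_\gamma$, so an operator commuting with $F$ is determined by its value on $v$. Thus $F$ is its own commutant, and it is a field. For $g\in M(k)$ we have $gFg^{-1}=e(g\xi)^{-1}F=F$. Since $M(k)$ is dense in $M$, the connected group $M$ normalizes, and hence centralizes, the algebra $F\otimes\bar k\cong\bar k^{\,n}$. Therefore $M$ acts on $\g_\gamma\otimes\bar k$ through the commutative group $(F\otimes\bar k)^\times$.

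On the other hand, $\gamma$ is conjugate to the highest root, whose root space lies in $\g^U$. Since $\g$ is an absolutely irreducible $G$-module, $\g^U$ is an absolutely irreducible $M$-module. Hence $n=1$. The root spaces generate $\g$, so $M$ embeds in the split torus $\prod_\delta GL(\g_\delta)$. Then $G$ is split, a contradiction.
\end{proof}

Suppose now that (A.2) fails. By Lemmas~\ref{lem:obtuse}, \ref{lem:difference} and~\ref{lem:moves}, we may assume that $\Gamma$ has two thick entries $\beta,\beta'$ whose sum is a longest root. By Lemma~\ref{lem:transitive}, \eqref{eq:rational} and the exponential map, all pairs of nonzero vectors in $\g_\beta\times\g_{\beta'}$ are conjugate under $M(\bar k)$.

For nonzero $x\in\g_\beta$, the map $\ad x:\g_{\beta'}\to\g_{\beta+\beta'}$ is onto by \eqref{eq:sl2}. It is not injective, by Lemma~\ref{lem:multiplicity}. So some of these pairs commute and others do not. This contradiction proves Theorem~\ref{thm:goal} in characteristic zero.

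\subsection{Positive characteristic}
Kempf's theorem requires a perfect field. We avoid this restriction by lifting $G$.

\begin{lemma}\label{lem:lift}
Let $\operatorname{char}k>0$. There is a non-split, absolutely simple adjoint group $G'$ over a field of characteristic zero, with relative root system $\Phi$, that has the following property. If $M$ has a dense orbit in $Z(\Gamma)$, then the same is true for $G'$.
\end{lemma}
\begin{proof}
Let $\mathcal O$ be a Cohen ring of $k$. It is a complete discrete valuation ring with residue field $k$, and its fraction field $F$ has characteristic zero. The group $G$ lifts to an adjoint semisimple $\mathcal O$-group $\mathcal G$ \cite[XXIV, 1.21]{SGA}. The torus $S$ lifts to a split subtorus $\mathcal S$, by \cite[XI, 4.2]{SGA} and Hensel's lemma. Its centralizer $\mathcal M$ is reductive. Put $G'=\mathcal G_F$.

The special fiber of $\mathcal M/\mathcal S$ is anisotropic, and we claim that the generic fiber is too. A proper parabolic $F$-subgroup would specialize to one over $k$, since the scheme of parabolic subgroups is projective \cite[XXVI, 3.5]{SGA}. A nontrivial central $F$-cocharacter would also specialize, since the radical splits over an unramified extension of $\mathcal O$. So $\mathcal S_F$ is a maximal split torus of $G'$. The weights of $\mathcal S$ on $\operatorname{Lie}\mathcal G$ are the same in both fibers, and so is the absolute type. Thus $G'$ is absolutely simple, is not split, and has relative root system $\Phi$.

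The root groups extend to smooth $\mathcal O$-groups $\mathcal U_\beta$ normalized by $\mathcal M$, whose fibers are the root groups of $G$ and $G'$. (Apply \cite[Theorem~4.1.7]{Conrad} to $\beta^\vee$, in the centralizer of the largest subtorus of $\mathcal S$ killed by $\beta$.) In $\prod_j\mathcal U_{\beta_j}$, consider the locus where the stabilizer in $\mathcal M$ has dimension at most $\dim M-\dim Z(\Gamma)$. It is open, by semicontinuity. If it meets the special fiber, then by flatness it meets the generic fiber.
\end{proof}

\noindent\emph{Conclusion of the proof of Theorem~\ref{thm:goal}:}
The groups $G$ and $G'$ have the same admissible lists. So Lemma~\ref{lem:lift} reduces the remaining case to characteristic zero. This also completes the proof of Theorem~\ref{thm:main}.\qed

\section{Levi orbits and double flag varieties}\label{sec:6}

Because Theorem~\ref{thm:main} has no descent hypothesis, it also applies to parabolic subgroups of $L_I$ that are not minimal.

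\begin{corollary}\label{cor:levi}
Let $K\subseteq I\cap\mathcal D(w)$. Then $P_K\cap L_I$ has a dense orbit in $X_w$ if and only if $w_0(K)w$ is $I$-spherical. In particular, if $I\subseteq\mathcal D(w)$, then $L_I$ has a dense orbit in $X_w$ if and only if $w_0(I)w$ is $I$-spherical.
\end{corollary}
\begin{proof}
The element $d=w_0(K)w$ is minimal in $W_Kd$, so $P_K\cap dPd^{-1}\subseteq P$. Hence the dense orbit $P_KdP/P\subseteq X_w$ maps equivariantly onto $P_K/P$, with fiber $C_d$. The group $P_K\cap L_I$ is transitive on $P_K/P$, with stabilizer $Q_I$. Now apply Theorem~\ref{thm:main} to $d$.
\end{proof}

We do not know a similar criterion in $G/P_J$ when $K$ and $J$ are both nonempty.

Next we ask when $P$ has a dense orbit in $G/P_I\times G/P_J$. If $\Phi$ is reduced and simply laced, only (S.1) matters, and the answer is that for the complex group of type $\Phi$. The other cases are as follows. Simple roots are numbered as in Bourbaki.

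\begin{corollary}\label{cor:double}
Let $G$ be absolutely simple and not split. Suppose $\Phi$ has type $B_r$ or $C_r$ with $r\ge2$, or type $BC_r$, $F_4$ or $G_2$. Let $I,J\ne\Delta$. Then $P$ has a dense orbit in $G/P_I\times G/P_J$ if and only if $I$ and $J$ omit single nodes $i$ and $j$, and, up to interchanging them:
\begin{itemize}
\item $\Phi=B_r$ and $i=1$; or
\item $\Phi=C_r$ and $(i,j)$ is $(1,r)$ or $(r,r)$.
\end{itemize}
\end{corollary}
\begin{proof}
Since $-1\in W$, the dense $P$-orbit in $G/P_I$ is $P/Q_I$. So the question is whether the longest element $w$ of $W^J$ is $I$-spherical. By Theorem~\ref{thm:main} over $\mathbb C$, condition (S.1) says that the corresponding complex double flag variety is spherical. By \cite{Lit,Stem}, this never happens for $F_4$ or $G_2$. For the Weyl group of type $B_r$, it happens exactly when $I$ and $J$ omit single nodes, and either one of these is $1$ or both are $r$. It remains to test (A.2) and (A.3).

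Suppose $i=j=r$. The letter $s_r$ occurs $r$ times in $w$, and each occurrence is a fold. By (A.1) there are no other folds. So the list is admissible in type $C_r$, and not in types $B_r$ and $BC_r$.

By symmetry, we may now assume $j=1$ and $r\ge2$. Then $w=s_1\cdots s_r\cdots s_1$. In type $B_r$ there is only one thick letter, so the list is admissible. Consider types $C_r$ and $BC_r$. If $i<r$, the two letters $s_i$ are folds with roots $w_0(I)(e_1\mp e_{i+1})$, and (A.2) fails. If $i=r$, the folds are $s_r$ and the second $s_{r-1}$. This list is admissible in type $C_r$, and it violates (A.3) in type $BC_r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:7}

The rational points of a cell are dense in it. So if they lie in finitely many orbits, one of these orbits is dense. With Theorem~\ref{thm:main}, this proves ``$\Leftarrow$''.

For the converse, let $w$ be $I$-spherical. We use two known facts about a connected reductive group acting on a variety. Here the variety is a Schubert variety or a linear representation.
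\begin{itemize}
\item[(F.1)] Over an algebraically closed field, a Borel subgroup with a dense orbit has finitely many orbits. This is due to M.~Brion and \`E.~Vinberg; see \cite{Knop} for arbitrary characteristic.
\item[(F.2)] Over a field of characteristic zero, if a minimal parabolic subgroup has a dense orbit, then finitely many of its orbits contain all rational points \cite[Theorem~1.2]{KZ}.
\end{itemize}
As in Section~\ref{sec:reduction}, we may assume that $G$ is absolutely simple and adjoint. By (F.1) and (F.2), we may assume that $G$ is not split and $\operatorname{char}k>0$. The Dynkin diagram of $\Phi$ is then a path, since relative types $D_r$ ($r\geq4$) and $E_r$ occur only for split groups \cite[Table~II]{Tits}. In this section, only non-divisible roots are counted.

\subsection{Reduction to a unipotent group}
The set $X_w^J(k)$ is the union of the sets $U_u(k)uP_J$ over $u\in W^J$ with $u\le w$ \cite[\S21]{Borel}. Moreover, $X_w^J$ is $L_I$-stable exactly when $s_\alpha wW_J\le wW_J$ for all $\alpha\in I$. So (F.2) applies to the corresponding Schubert variety of the group $G'$ in Lemma~\ref{lem:lift}. Each of its cells therefore has a dense orbit. By Theorem~\ref{thm:main},
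\begin{equation}\label{eq:hereditary}
\text{every $u\in W^J$ with $u\le w$ is $I$-spherical.}
\end{equation}

Fix such a $u$. Let $d$ be the minimal element of $W_IuW_J$, and put $K=I\cap d(J)$. The elements of $W^J$ in this double coset are the length-additive products $vd$ with $v\in W_I\cap W^K$ \cite[\S2.1]{GP}. For $u=vd$ we have
\[U_u(k)uP_J=U_v(k)\,v\,U_d(k)dP_J,\qquad U_v\subseteq Q_I,\qquad vQ_Kv^{-1}\subseteq Q_I.\]
Also, $L_K$ normalizes $U_d$ and fixes $dP_J$. So it suffices to study $Q_K$ acting on $U_d$ by conjugation.

By stability and \eqref{eq:hereditary}, the element $w_0(I)w_0(K)d$ is $I$-spherical. Its initial segment $w_0(I)w_0(K)$ has no folds and ends at $x_j=w_0(K)$. So its folding list is $\Gamma(K,d)$, and $d$ is $K$-spherical. By \eqref{eq:rational} and the last assertion of Theorem~\ref{thm:goal}, the theorem now follows from a normal form.

\begin{proposition}\label{prop:normal}
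Suppose that $d^{-1}K\subseteq\Delta$ and that $d$ is $K$-spherical. Then each element of $U_d(k)$ is $Q_K(k)$-conjugate to a product $z_1\cdots z_f$, where $1\neq z_j\in U_{\beta_j}(k)$ and $(\beta_1,\ldots,\beta_f)$ is admissible.
\end{proposition}

\subsection{The roots of $U_d$}
Let $\Inv=\Phi^+\cap d\Phi^-$.

\begin{lemma}\label{lem:count}
If $E$ is a subspace spanned by roots, then
\[|\Inv\cap E|\le|\Phi_K^+\cap E|+\dim E.\]
\end{lemma}
\begin{proof}
Work in a complex group whose roots are the non-divisible roots of $\Phi$. By (S.1), Theorem~\ref{thm:main} and (F.1), the Borel subgroup $B$ of $L_K$ has finitely many orbits in $\mathfrak n=\operatorname{Lie}U_d$. Let $T'$ be the subtorus annihilated by $E$. Some orbit $Bx$, with $x\in\mathfrak n^{T'}$, contains a neighborhood of $x$ in $\mathfrak n^{T'}$. Thus $\mathfrak n^{T'}\subseteq[\mathfrak b,x]$. Taking $T'$-invariants gives $\mathfrak n^{T'}=[\mathfrak b^{T'},x]$. Hence $\dim\mathfrak n^{T'}\le\dim\mathfrak b^{T'}-\dim T'$, which is the asserted inequality.
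\end{proof}

By \cite[Proposition~5.5]{Deo82}, there is a length-additive factorization $d=\nu_1\cdots\nu_t$ with $K_0=K$ and
\[\nu_i=w_0(K_{i-1})\,w_0(K_{i-1}\cup\{\alpha_i\}),\qquad \alpha_i\in\Delta\setminus K_{i-1},\qquad K_i=\nu_i^{-1}K_{i-1}.\]
Let $\Delta_i$ be the component of $K_{i-1}\cup\{\alpha_i\}$ containing $\alpha_i$, so that $\nu_i\in W_{\Delta_i}$. Put $u_i=\nu_1\cdots\nu_{i-1}$ and $\gamma_i=u_i\alpha_i$. Then $\Inv$ is the disjoint union of the \emph{shapes}
\[\sigma_i=u_i(\Phi^+_{\Delta_i}\setminus\Phi_{K_{i-1}}).\]
The group $L_K$ normalizes each $U_{\sigma_i}:=u_iU_{\nu_i}u_i^{-1}$. Multiplication identifies $\prod_iU_{\sigma_i}$ with $U_d$, as $L_K$-varieties.

In particular, $Q_K$ has a dense orbit in every subproduct. Hence each run $\nu_a\cdots\nu_b$ is $K_{a-1}$-spherical. For a single $\nu_i$, the root computation in the proof of Corollary~\ref{cor:double} leaves three possibilities:
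\begin{equation}\label{eq:allowed}
\begin{gathered}
\Delta_i\text{ has type }A;\qquad \Delta_i=B_n\text{ and $\alpha_i$ is node }1;\\
\Delta_i=C_n\text{ and $\alpha_i$ is node }n.
\end{gathered}
\end{equation}
In each case $U_{\sigma_i}$ is abelian, and $\sigma_i$ has no multipliable root.

\begin{lemma}\label{lem:independent}
The list formed by $K$ and $\gamma_1,\ldots,\gamma_t$ satisfies \textup{(A.1)} and \textup{(A.2)}.
\end{lemma}
\begin{proof}
Number the nodes of $\Delta\setminus K_{i-1}$ along the path, and let the \emph{label} of step $i$ be the number of $\alpha_i$. Passing from $K_{i-1}$ to $K_i$ moves this node within $\Delta_i$ and leaves the other numbered nodes in place. Consecutive steps have different labels, since otherwise they would cancel. They may be interchanged if their labels differ by at least $2$.

We claim that no label repeats. Otherwise, take a closest pair of equal labels. After interchanges, we obtain a run with labels
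\[p,\ p\pm1,\ p\qquad\text{or}\qquad p,\ p-1,\ p+1,\ p.\]
We may assume that this run is all of $d$. Let $\alpha=\alpha_t$. For each middle step $i$, the node $\alpha$ is adjacent to an end of $\Delta_i$. If there are two middle steps, their sets $\Delta_i$ are orthogonal. The set $\nu_1^{-1}\Inv$ is a union of classes of roots modulo $\mathbb ZK_1$. It contains $-\alpha$, the root $\nu_2\cdots\nu_{t-1}\alpha$, and, for each middle step $i$, all roots of $\Phi^+_{\Delta_i}$ that involve $\alpha_i$.

Suppose each middle $\Delta_i$ either has type $A$, or has type $B_n$ or $C_n$ with $\alpha$ adjacent to node $1$. Let $\theta_i$ be the highest root, $e_1$ or $2e_1$, respectively. Then
\[s_{\theta_i}\alpha=w_0(\Delta_i)\alpha\equiv\nu_i\alpha\pmod{\mathbb ZK_1}.\]
The span $E$ of $\alpha$ and the $\theta_i$ meets $\mathbb RK_1$ trivially. It contains $\dim E+1$ roots of $\nu_1^{-1}\Inv$, namely $-\alpha$, the $\theta_i$, and $(\prod_is_{\theta_i})\alpha$. This contradicts Lemma~\ref{lem:count} for $\nu_1E$.

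Since $B_2=C_2$, the only other case is $\Phi=F_4$, with a middle $\Delta_i$ of rank $3$. Number $F_4$ so that nodes $1,2$ are long. By \eqref{eq:allowed}, $K_1$ is $\{2,3\}$ or $\{3,4\}$. In the first case, the last step violates \eqref{eq:allowed}. In the second, $|\Inv|=1+6+1>3+4$, against Lemma~\ref{lem:count}. This proves the claim.

So $\alpha_1,\ldots,\alpha_t$ are distinct nodes of $\Delta\setminus K$, and $u_i\in W_{K\cup\{\alpha_1,\ldots,\alpha_{i-1}\}}$. Start from the list of simple roots $K,\alpha_1,\ldots,\alpha_t$, and replace $\alpha_i$ by $\gamma_i$ for $i=t,\ldots,1$. This is a sequence of moves, so it preserves (A.1) and (A.2).
\end{proof}

Call a component of $K$ a \emph{factor}. It is \emph{attached} to $\sigma_i$ if it is not orthogonal to $\gamma_i$. The root groups of the other factors centralize $U_{\sigma_i}$. A shape of type $B$ or $C$ has one attached factor. A shape of type $A$ is the set of positions of a rectangular matrix. It has one attached factor for the rows and one for the columns, unless there is only one row or column. Join two shapes if they share a factor, and call the connected components \emph{blocks}.

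\begin{lemma}\label{lem:blocks}
A block is either a single shape, or a pair of shapes of type $A$ sharing one factor. In the second case, the shapes can be viewed as $n\times p$ and $n\times q$ matrices with common row factor, where $q=1$ or $n=2$.
\end{lemma}
\begin{proof}
Let $K'\subseteq K$, and let $\tau_1,\ldots,\tau_s$ be classes of roots modulo $\mathbb ZK'$ that lie in distinct shapes. Apply Lemma~\ref{lem:count} to the span of $K'$ and the $\tau_j$. By Lemma~\ref{lem:independent}, the result is
\[\sum_j(|\tau_j|-1)\le|\Phi^+_{K'}|+|K'|.\]
For $K'$ of type $A_1$ the bound is $2$. So a factor is attached to at most two shapes. A shape of type $B$ or $C$ contains a string of three roots for a short simple root of its factor, so it is a block by itself.

For $K'$ of type $A_1\times A_1$ the bound is $4$, and a $2\times2$ submatrix contributes $3$. So a shape shares at most one of its factors. Finally, suppose $n\ge3$ and $p,q\ge2$. Taking $K'$ of type $A_1\times A_2\times A_1$ gives $5+5\le9$, which is false.
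\end{proof}

For a block $b$, let $\Gamma_b$ consist of its roots $\gamma_i$ and the simple roots of its attached factors. Let $W_b$ be generated by the reflections in $\Gamma_b$. Every root $\beta$ in the shapes of $b$ has $s_\beta\in W_b$. Hence $\beta$ lies in the span of $\Gamma_b$. If $\beta$ is thick, then $\overline\beta$ lies in the span of the $\overline\gamma$ for thick $\gamma\in\Gamma_b$. Lemma~\ref{lem:independent} therefore gives:
\begin{equation}\label{eq:glue}
\text{a union of admissible subsets, one from each block, is admissible.}
\end{equation}

\subsection{Elimination}
Let $\sigma$ be a shape, and write $x\in U_\sigma(k)$ as $\prod_{\gamma\in\sigma}x_\gamma$. Its \emph{support} is $\{\gamma:x_\gamma\ne1\}$. For $\delta\in\Phi_K^+$, conjugation by $U_\delta$ changes only coordinates $\gamma+j\delta$ with $\gamma$ in the support and $j\ge1$. The following consequence of Tits's commutator relations replaces division in Gaussian elimination.

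\begin{lemma}\label{lem:clear}
Let $\gamma$ be in the support of $x$, and let $\delta\in\Phi_K^+$ satisfy $\langle\delta,\gamma^\vee\rangle=-1$ and $\gamma-\delta\notin\Phi$. Then conjugation by some $u\in U_\delta(k)$ clears the coordinate $\gamma+\delta$.
\end{lemma}
\begin{proof}
The group $G_\gamma$ normalizes the group generated by the $U_{i\gamma+j\delta}$ with $j\ge1$. It acts on the quotient $A=U_\delta\times U_{\gamma+\delta}$ by the root groups with $j\ge2$. The subgroup $U_{-\gamma}$ acts trivially on $U_\delta$ and on $A/U_\delta$. By \eqref{eq:rational}, $x_\gamma\in U_{-\gamma}\mu(x_\gamma)U_{-\gamma}$. So for $u\in U_\delta(k)$, the $(\gamma+\delta)$-coordinate of the commutator $[x_\gamma,u]$ is $\mu(x_\gamma)u\mu(x_\gamma)^{-1}$. This takes every value in $U_{\gamma+\delta}(k)$.
\end{proof}

\noindent\emph{Conclusion of the proof of Proposition~\ref{prop:normal} and Theorem~\ref{thm:finite}:}
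By \eqref{eq:glue}, it suffices to make the support admissible in one block $b$, using only the factors attached to $b$. Every clearing step below is an instance of Lemma~\ref{lem:clear}.

\smallskip
\noindent\textit{Case 1 (type $B_n$):} The shape is the chain
\[e_1-e_2<\cdots<e_1-e_n<e_1<e_1+e_n<\cdots<e_1+e_2.\]
If the support contains a long root, let $\gamma$ be the lowest one. Use it to clear, in increasing order, all higher roots that are not orthogonal to $\gamma$. The resulting support lies in $\{e_1-e_j,e_1+e_j\}$ or in $\{e_1,e_1+e_j\}$, for some $j$. Both sets are admissible.

\smallskip
\noindent\textit{Case 2 (type $C_n$):} The shape is $\{e_a+e_{a'}:a\le a'\le n\}$. If $2e_n$ is in the support, use it to clear every $e_a+e_n$ with $a<n$.

Otherwise, let $i$ be maximal such that $e_i+e_n$ is in the support, if there is such an $i$. Use this root and $\delta=e_a-e_i$ to clear $e_a+e_n$ for $a<i$. Then use it and $\delta=e_a-e_n$ to clear $e_a+e_i$ for $a\ne i,n$.

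Now discard the index $n$, and also $i$ if it was used, and repeat. The final support lies in a union of sets $\{2e_j\}$ and $\{e_i+e_j,2e_i\}$ on disjoint sets of indices. Such a union is linearly independent. Its thick roots are simultaneously conjugate to distinct simple roots, so it is admissible.

\smallskip
\noindent\textit{Case 3 (type $A$):} Row and column operations reduce a matrix to one with at most one nontrivial entry in each row and column. If the block is a single shape, this support is conjugate to a set of simple roots, and so it is admissible.

Otherwise, use the notation of Lemma~\ref{lem:blocks}. First reduce the $n\times p$ matrix in this way. If $n=2$, column operations alone then leave at most three nontrivial entries in the $n\times q$ matrix. If $q=1$, leave that matrix unchanged. In both cases its support is a forest in the complete bipartite graph on its rows and columns.

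Extend this forest to a spanning tree, and extend the support of the first matrix to one entry in each column. We obtain $(n+q-1)+p=|\Gamma_b|$ roots. The reflections in the tree generate the Weyl group of the second shape, which contains the Weyl group of the row factor. So the reflections in all these roots generate $W_b$. Since $\Gamma_b$ satisfies (A.1), these roots are linearly independent. They all have the same length. If they are thick, the same argument in $\overline{W_b}$ gives (A.2). Hence the support is admissible.\qed

\end{document}
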